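\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{nummer}{ }[section]
\newtheorem{thm}[nummer]{\sc Theorem}
\newtheorem{prp}[nummer]{\sc Proposition}
\newtheorem{cor}[nummer]{\sc Corollary}
\newtheorem{fct}[nummer]{\sc Fact}
\renewcommand{\qedsymbol}{$\dashv$}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\C}[1]{\mathrm{C}_{#1}}
\newcommand{\Cm}[1]{\mathrm{C}^{-}_{#1}}
\newcommand{\RC}[1]{\mathrm{RC}_{#1}}
\newcommand{\RCf}[1]{#1\mathrm{RC}_{\mathrm{fin}}}
\newcommand{\Cf}[1]{#1\mathrm{C}^{-}_{\mathrm{fin}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\subs}{\subseteq}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\Gal}{Gal}
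\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\begin{center}
{\Large\sc Implications between Finite, Ramsey and\\[.5ex]
Partial Choice Principles in $\ZF$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\small {\bf Abstract.}
Let $\C n$, $\RC n$ and $\Cm n$ denote choice, Ramsey choice and partial
choice for $n$-element sets. For an arbitrary set of hypotheses of the forms
$\C m$ and $\RC m$, we determine which principles $\RC n$ and $\Cm n$ follow
in $\ZF$. For $\RC n$ the criterion concerns the subgroups of $S_n$, and for
$\Cm n$ it is purely arithmetical. In particular, Mostowski's condition
of 1945, which fails to describe the implications between the principles
$\C n$, describes exactly when they imply partial choice. We also show that
the selection principle $\RCf n$ implies $\Cf n$ if and only if
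$n\in\{1,2,3,4,5,6,8,12\}$.}
\end{quote}

\begin{quote}
{\small {\bf key-words\/}: finite axioms of choice, Ramsey choice, partial
choice, Mostowski's condition, permutation models, convex geometries\\
{\bf 2020 Mathematics Subject Classification\/}: {\bf 03E25}\ 03E35\ 20B05}
\end{quote}

\section{Introduction}

Let $n\ge2$. The principle $\C n$ says that every family of $n$-element sets
has a choice function, and $\C n^-$ says that every infinite such family has
an infinite subfamily with a choice function. The Ramsey Choice principle
$\RC n$ says that inside every infinite set one finds an infinite set $Y$ for
which $[Y]^n$ has a choice function. For sets $Z$ and $R$ of integers
$\ge2$, put
$$\ZF(Z,R):=\ZF+\{\C m:m\in Z\}+\{\RC m:m\in R\}.$$
Throughout we assume that $\ZF$ is consistent.

For a finite set $P$ of primes, let $\gen P$ be the set of positive integers
which are sums of elements of $P$, repetitions allowed.
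Mostowski~\cite{mostowski} showed that if $\ZF(Z,\emptyset)$ proves $\C n$,
then
\begin{equation}
Z\cap\gen P\neq\emptyset\quad\text{for every $P$ with $n\in\gen P$.}\tag{M}
\end{equation}
Gauntt~\cite{gauntt} showed that (M) is not sufficient and found the correct
condition: every subgroup of $S_n$ without fixed points must have a subgroup
which acts without fixed points on some set whose size is in $Z$ (see also
\cite{truss} and \cite[Ch.\,7]{jech}). For Ramsey choice, the literature
treats one hypothesis at a time. Montenegro~\cite{montenegro} proved
$\RC n\Rightarrow\Cm n$ for $n\le4$, and the question for larger $n$ goes
back to him. Partial results are in \cite{HT,HS}; in particular, Halbeisen
and Schumacher~\cite{HS} settle the case of well-ordered families. Halbeisen,
Plati and Shelah~\cite{HPSh} determined when $\RC m$ implies $\RC n$.

Here we solve Mostowski's problem for the theories $\ZF(Z,R)$, with both
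$\RC n$ and $\Cm n$ as conclusions. Theorem\;\ref{thm:RC} gives a condition
of Gauntt's type for $\RC n$. Our main result, Theorem\;\ref{thm:main}, gives
an arithmetical condition for $\Cm n$. Already its case $R=\emptyset$ appears
to be new: \emph{the principles $\C m$, $m\in Z$, imply $\Cm n$ if and only
if\/ {\rm(M)} holds}. In the last section we consider the selection
principles $\RCf n$ and $\Cf n$ of Halbeisen, Plati and
Schumacher~\cite{HPSc}. They proved $\RCf n\Rightarrow\Cf n$ for
$n=2,3,4,6$, and we decide this implication for every $n$. Hypotheses of the
form $\Cm m$ are not covered by our results.

Some of the ideas have a history. The use of a homogeneous structure to make
Ramsey choice true is taken from~\cite{HPSh,HPSc}. The alternative between
independent pairs and countable unions of finite sets refines Montenegro's
out-degree argument. The ladders of Section~2 are convex
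geometries~\cite{EJ} related to the lattices of Ditor~\cite{ditor}, and
amalgamation classes without large independent sets occur in~\cite{BKL}.
Proposition\;\ref{prp:lift} is a choiceless relative of the vanishing
theorems for derived limits~\cite{goblot}.

All positive results start from the following notion. For a finite group $G$,
a \emph{$G$-family} is an infinite family $\F$ consisting of the orbits of a
free right action of $G$. It is \emph{irreducible} if every subset of
$\bigcup\F$ splits only finitely many members of $\F$, where $Y$
\emph{splits} $T$ if $\emptyset\neq Y\cap T\neq T$. Irreducibility passes to
infinite subfamilies.

\begin{fct}[$\ZF$]\label{fct:irr}
Let $\mathcal A$ be an infinite family of pairwise disjoint $n$-element sets,
each carrying a structure in a fixed finite language. Then there are a
structure on $n$, a group $G$ of automorphisms of it, an infinite
$\mathcal A'\subs\mathcal A$, and sets $T_A$ $(A\in\mathcal A')$ of
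isomorphisms $n\to A$ which form an irreducible $G$-family under composition.
\end{fct}

\begin{proof}
We may assume that all members are isomorphic to one structure on $n$. Let
$s\ge1$ be least such that, on some infinite subfamily, one can select sets
$T_A$ of exactly $s$ isomorphisms. By minimality, no set splits infinitely
many $T_A$. Apply this to $\bigcup_A(T_A\cap T_Ag)$ for each automorphism
$g$. After discarding finitely many $A$, each $T_Ag$ is equal to or disjoint
from $T_A$. So $T_A$ is an orbit of the group $\{g:T_Ag=T_A\}$, and this
group is constant on an infinite subfamily.
\end{proof}

If $G$ leaves a $k$-element subset of $n$ invariant, then its images select a
$k$-element subset of each $A\in\mathcal A'$. Hence a failure of $\Cm n$
gives an irreducible $G$-family for some $G\le S_n$ without fixed points.

\section{Three models in which Ramsey choice holds}

We use permutation models with finite supports, given by a group $\Gamma$ of
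permutations of a countable set $A$ of atoms. To select suitable subsets from
the members of a family supported by $F$, it is enough that the stabiliser in
$\fix(F)$ of each member leaves a suitable subset invariant. We say that
$\C m$ holds \emph{uniformly} if the stabiliser of every $m$-element set has
a fixed point in that set. A \emph{finite object} over a set $W$ is anything
built from elements of $W$ and natural numbers by forming finite sets and
finite sequences.

We shall also treat the following principles. $\RCf n$ says that every
infinite set has an infinite subset $Y$ with a function selecting an
$n$-element subset of each finite $U\subs Y$ with $|U|>n$. $\Cf n$ says that
every infinite family of finite sets of size $>n$ has an infinite subfamily
on which $n$-element subsets can be selected.

Transfer to $\ZF$ is usually done by the theorems of Pincus~\cite{pincus}.
Since we need total and Ramsey choice together, we include an argument.

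\begin{prp}\label{prp:transfer}
Let $A,\Gamma\in L$. There is a model $\cN$ of $\ZF$ containing a copy of $A$
and of each $\Gamma$-invariant constructible set of finite objects over $A$,
with the following properties.
\begin{itemize}
\item[(a)] Each set in $\cN$ of finite objects over $A$ is invariant under
$\fix(F)$ for some finite $F$.
\item[(b)] If the permutation models over $L$ and over its Cohen extensions
satisfy $\RC m$, or $\RCf n$, or uniformly $\C m$, then $\cN$ satisfies the
same principle.
\end{itemize}
\end{prp}

\begin{proof}
Add Cohen reals $r_{a,i}$ $(a\in A,\ i\in\omega)$ to $L$, and identify $a$
with $\{r_{a,i}:i\in\omega\}$. Let $S$ send each tuple of these sets to the
$\Gamma$-orbit of the original tuple. For a finite set $e$ of the added
reals, let $D_e$ be the class of sets definable from $S$, $e$, ordinals and
finitely many atoms, and let $\Gamma_e$ be the pointwise stabiliser of the
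atoms meeting $e$. Let $\cN$ consist of the sets hereditarily in
$\bigcup_eD_e$. Both $\Gamma$ and the permutations of the index $i$ within
each atom act on the forcing and fix the name of $S$. As in Cohen's basic
model \cite[Ch.\,5]{jech}, a statement about the above parameters is therefore
decided by a condition mentioning only the reals in $e$. So:
\begin{itemize}
\item[(1)] its truth value is computed in $L[e]$, uniformly in the ordinals
and atoms, and does not change if an element of $\Gamma_e$ is applied to the
atoms;
\item[(2)] its truth value does not change if reals in $e$ are replaced by
sufficiently close reals from the same atoms.
\end{itemize}
Part (a) follows from (1). If $x\in D_e\cap D_{e'}$, then by (2) the reals in
$e\setminus e'$ can be varied within basic neighbourhoods without changing
$x$, so $x\in D_{e\cap e'}$. Hence there is a least $e=e(x)$ with $x\in D_e$.
By (1), $\Gamma_e$ acts on $D_e$, by acting on the atoms in a definition, and
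each orbit has an equivariant copy in the permutation model over $L[e]$. If
the stabiliser of $x\in D_e$ fixes $y\in D_e$, then $y$ is definable from
$x$, $e$, $S$ and ordinals.

Suppose that $\C m$ holds uniformly. Given an $m$-element set $U\in\cN$, put
$e=\bigcup_{u\in U}e(u)$. The stabiliser of $U$ in $\Gamma_e$ fixes a point of
$U$. So some point of $U$ is definable from $U$, $S$ and ordinals, and we
choose the one with the least definition.

Now let $X\in\cN\cap D_e$ be infinite. Suppose some $x\in X$ has a real
$r\in e(x)\setminus e$. Vary $r$ in the definition of $x$. By (2), all close
$r'$ from the same atom give elements $x'\in X$ with $r'\in e(x')$, and these
are distinct. So $X$ has an infinite linearly orderable subset, and we are
done. Otherwise $X\subs D_e$, and by (1) it has a copy in the permutation model
over $L[e]$. An infinite subset and a selection function in that model are
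described by finitely many atoms and data from $L[e]$. Hence they correspond
to sets in $\cN$.
\end{proof}

The verifications below work in $L$ and in its Cohen extensions, and the
counterexamples are sets of finite objects. So all of them transfer to $\ZF$.

Call an invariant $\ZZ/s$-family of sets of atoms, with equivariant action,
\emph{rotating} if for each finite $F$, all but finitely many members $T$ are
translated by a generator under some element of $\fix(F)$. If there is such a
family, and $n=p_1+\dots+p_k$ with primes $p_j\mid s$, then $\Cm n$ fails.
This is witnessed by the sets $\bigcup_j\{j\}\times T_j$, where $T_j$ is the
quotient of $T$ of size $p_j$. If $s\nmid n$, then the sets $T\times(n+1)$
show that $\Cf n$ fails.

For a finite set $P$ of primes with product $q$, define
$$\Theta(P):=\{a_1+a_2+a_3:\ 0\le a_i\le q
\text{ and each $a_i$ is a multiple of some }p\in P\}.$$

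\subsection*{The odometer model}

\begin{prp}\label{prp:odo}
Let $q=\prod P>1$. There is a permutation model with a rotating
$\ZZ/q$-family in which $\C m$ holds uniformly for all $m\notin\gen P$, and
$\RC m$ holds for all $m$ coprime to $q$.
\end{prp}

\begin{proof}
Let $\Gamma=\ZZ$ act by translation on the disjoint union of the groups
$\ZZ/q^k$. A set is symmetric if and only if some $q^k\ZZ$ fixes it. The
fibres of the maps $\ZZ/q^{k+1}\to\ZZ/q^k$ form a rotating family. The size
of every orbit of a subgroup divides a power of $q$, which gives the claim
about $\C m$.

Let $X$ be infinite and invariant under $H=q^k\ZZ$. If infinitely many
$H$-orbits in $X$ have the same size $d$, then $dH$ fixes infinitely many
elements and $X$ has a countably infinite subset. Otherwise choose orbits
$O_0,O_1,\dots$ of increasing sizes $d_i$, such that for each $p\in P$ the
exponent of $p$ in $d_i$ is constant or grows by at least $m$ at each step.
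Passing to a subgroup of $H$ and to suborbits, we may assume that the
constant exponents are $0$. Let $U$ be an $m$-element subset of
$Y=\bigcup_iO_i$, and let $O_j$ be the last orbit meeting $U$. The stabiliser
of $U$ induces on $O_j$ a freely acting group whose order $t$ divides
$|U\cap O_j|$. If $U\subs O_j$, then $t$ divides $\gcd(m,d_j)=1$. If not,
then $t$ divides $d_j/d_{j-1}$, since $t\le m$, and so the stabiliser fixes
all earlier orbits pointwise. In both cases it fixes a point of $U$.
\end{proof}

\subsection*{Supports in homogeneous structures}

In the other two models, $\Gamma$ is the automorphism group of a countable
structure whose domain is partitioned into finite \emph{blocks}. Certain
finite sets of blocks are called \emph{closed}. We write $N+b$ for
$N\cup\{b\}$, and $\fix(N)$ for the pointwise stabiliser of $\bigcup N$. A
block $b$ of a closed set $J$ is \emph{extreme} in $J$ if $J\setminus\{b\}$
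is closed. We require the following.
\begin{itemize}
\item[(H1)] Closed sets are stable under intersection, and each finite set of
blocks lies in a closed set. If $N\subsetneq J$ are closed, then $J$ has an
extreme block outside $N$.
\item[(H2)] If $N$ and $N+b$ are closed and $b\notin N$, then the orbit of
$b$ under $\fix(N)$ is infinite.
\item[(H3)] Let $b,c\notin N$ be distinct, let $N$, $N+b$, $N+c$, $N+b+c$ be
closed, and let $\pi\in\fix(N)$ with $\pi b\ne b$. Then there are
$\varphi\in\fix(N+b)$ and $\psi\in\fix(N)$ such that $\psi$ agrees with $\pi$
on $b$ and with $\varphi$ on $c$.
\end{itemize}

\begin{prp}\label{prp:supp}
Assume {\rm(H1)--(H3)}. Then every set in the model has a least closed
support. Every set which is not well-orderable includes an infinite orbit $Y$
of some $\fix(N)$, with $N$ closed, for which there is an equivariant map
$\beta$ from $Y$ to the blocks outside $N$ such that $N+\beta(y)$ is a closed
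support of $y$.
\end{prp}

\begin{proof}
First suppose that, in the situation of (H3), both $N+b$ and $N+c$ support
$x$. Then $\pi x=\psi x=\varphi x=x$ for all $\pi\in\fix(N)$ with
$\pi b\neq b$. By (H2) such $\pi$ generate $\fix(N)$, so $N$ supports $x$.

Let $B,C$ be closed supports of $x$, and let $J$ be the least closed set
including both. We show by induction on $|J|$ that $B\cap C$ is a support. We
may assume $B,C\neq J$. Take extreme blocks $b\notin C$ and $c\notin B$ of
$J$. By minimality of $J$ we have $b\in B$ and $c\in C$. The first paragraph
shows that $N=J\setminus\{b,c\}$ is a support. By induction, so are
$B\cap N$, $C\cap N$, and their intersection $B\cap C$.

Let $S$ be a closed support of a set $X$ which is not well-orderable, and
take $x\in X$ not supported by $S$. Let $J$ be the least closed support of
$x$ which includes $S$. Take an extreme block $b\notin S$ of $J$, put
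$N=J\setminus\{b\}$, and let $Y$ be the orbit of $x$ under $\fix(N)$. Since
$b$ is the only block outside $N$ in the least support of $x$, the map
$\beta(\pi x)=\pi b$ is well defined. By (H2), $Y$ is infinite.
\end{proof}

\subsection*{The ladder model}

Fix $s\ge2$. A \emph{ladder} is a finite set $J$ of disjoint blocks, each
with a regular action of $\ZZ/s$, together with the following data:
\begin{itemize}
\item a family of closed subsets, containing $\emptyset$ and $J$ and
satisfying (H1), such that each closed set has \emph{at most three} extreme
blocks;
\item for each closed set $K$, a linear ordering of $K$ and a marked point in
each block of $K$ which is not extreme in $K$.
\end{itemize}
No coherence between the orderings or marks of different closed sets is
required. A closed subset of a ladder is a ladder, and embeddings are
isomorphisms onto closed subsets. An extreme block of $J$ is extreme in each
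closed subset containing it, so it carries no mark. Therefore the
automorphisms of $J$ are exactly the independent translations of its extreme
blocks, and $\Aut(J)$ embeds in $(\ZZ/s)^3$.

\begin{prp}\label{prp:cone}
Let $N,B,B'$ be closed in a ladder $J$, where either $B=B'=N$, or $B=N+b$ and
$B'=N+b'$ with distinct $b,b'\notin N$. Let $c$ be a new block. Suppose that
ladders on $B+c$ and $B'+c$ are given which have $B$ and $B'$, respectively,
as closed subladders, and which have a common closed subladder on $N+c$. Then
some ladder on $J+c$ has $J$, $B+c$ and $B'+c$ as closed subladders.
\end{prp}

\begin{proof}
By (H1) there are two chains of closed sets from $N$ to $J$, growing by one
block at a time, one passing through $B$ and the other through $B'$. Let
$\cD$ consist of all intersections of a member of the first chain with a
member of the second. Then $\cD$ is stable under intersection and contains
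$N,B,B',J$. Declare closed the closed sets of the three given ladders and the
sets $D+c$ with $D\in\cD$.

This adds no closed subset to a given ladder, because the only members of
$\cD$ inside $B$ or $B'$ are $N,B,B'$. Among the sets $J$, $B+c$, $B'+c$ and
$D+c$, the intersection of one of the first three with any other is closed in
that given ladder. It follows that the new family is stable under
intersection.

Consider a new closed set $D+c$, so that $D\not\subs B$ and $D\not\subs B'$.
Let $e$ and $e'$ be the blocks of $D$ which enter the first and the second
chain last. Removing $c$, $e$ or $e'$ from $D+c$ leaves a closed set. Every
member of $\cD$ containing $e$ and $e'$ includes $D$; in particular, neither
$B$ nor $B'$ contains both. So each closed proper subset of $D+c$ omits one of
$c,e,e'$. This gives (H1) and the bound on extreme blocks. Orderings and
marks for the new closed sets can be chosen arbitrarily.
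\end{proof}

Repeated use of the case $B=B'=N$ shows that ladders can be amalgamated
disjointly. Hence Fra\"iss\'e's construction gives a union of a chain of
ladders in which every extension of a closed set is realised, and in which
every isomorphism between closed sets extends to an automorphism. Disjoint
amalgamation gives (H2). For (H3), apply Proposition\;\ref{prp:cone} with
$b'=\pi b$ to two copies of $N+b+c$, one over $N+b$ and the other moved by
$\pi$ to $N+b'$, and realise the resulting ladder.

\begin{prp}\label{prp:ladder}
In the resulting permutation model the blocks form a rotating $\ZZ/s$-family,
and $\RCf n$ holds for all $n\ge3s$. If $s=\prod P$, then $\C m$ holds
uniformly for all $m\notin\gen P$, and $\RC m$ holds for all
$m\notin\Theta(P)$.
\end{prp}

\begin{proof}
If $S$ is closed and $b\notin S$, then by (H1) $b$ is extreme in the least
closed set including $S+b$. So $b$ can be translated by an element of
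$\fix(S)$.

The stabiliser of a finite set $U$ preserves the least closed set $J$
supporting all elements of $U$, and acts on $U$ through a subgroup of
$\Aut(J)$. So its orbits have sizes dividing $s^3$. This gives the claim
about $\C m$.

For the Ramsey principles it suffices to consider $Y$, $N$ and $\beta$ as in
Proposition\;\ref{prp:supp}. Each fibre of $\beta$ is a quotient of a block,
and the stabiliser of the block acts on it by translations. Let $U\subs Y$ be
finite, and let $H$ be its stabiliser in $\fix(N)$. Then $H$ acts by
automorphisms on the least closed set including $N\cup\beta[U]$. So it
preserves each fibre meeting $U$ and fixes all but at most three of them
pointwise. Thus $H$ moves at most $3s$ points of $U$. If $|U|>n\ge3s$, the
moved points together with some fixed points form an invariant $n$-element
set. If $s=\prod P$ and $H$ has no fixed point in $U$, then $U$ meets at most
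three fibres, and meets each of them in a union of orbits of a non-trivial
group of translations. Hence $|U|\in\Theta(P)$.
\end{proof}

\subsection*{The coloured model}

Call a finite permutation group \emph{admissible} for $(Z,R)$ if no subgroup
of it
\begin{itemize}
\item has an action without fixed points on any set whose size is in $Z$, or
\item acts without fixed points on an invariant subset of the domain whose
size is in $R$.
\end{itemize}

\begin{prp}\label{prp:col}
There is a permutation model in which $\C m$ holds uniformly for $m\in Z$ and
$\RC m$ holds for $m\in R$, and in which $\RC n$ fails whenever $S_n$ has an
admissible subgroup without fixed points.
\end{prp}

\begin{proof}
Consider finite sets whose non-empty injective tuples are coloured by natural
numbers, in such a way that every substructure has an admissible automorphism
group. Any finitely many such structures which agree on their overlaps can be
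amalgamated. Simply give all remaining tuples distinct new colours; then each
subset not lying in one of the given structures is rigid. Take the
Fra\"iss\'e limit, with singletons as blocks and all finite sets closed.
Amalgamation of two structures gives (H2), and of three structures gives
(H3).

By Proposition\;\ref{prp:supp}, the stabiliser of a finite set acts on it
through an admissible group, which gives $\C m$ for $m\in Z$. Moreover the map
$\beta$ is injective, so every set which is not well-orderable includes a copy
of an infinite set of atoms. This gives $\RC m$ for $m\in R$.

Let $G\le S_n$ be admissible without fixed points, let $Y$ be an infinite set
of atoms, and let $S$ support $Y$ and a choice function on $[Y]^n$. Pick
$a\in Y\setminus S$. Extend $S$ by a set $U$ of $n$ copies of $a$, and let $G$
permute $U$ and fix $S$. Give each $G$-orbit of tuples with at least two
entries in $U$ its own new colour. Every automorphism of a subset containing
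two points of $U$ is then induced by an element of $G$. So this structure
belongs to our class and can be realised over $S$. Now $U\subs Y$, and the
stabiliser of $U$ in $\fix(S)$ has no fixed point in $U$, a contradiction.
\end{proof}

\section{For which $Z$ and $R$ does $\RC n$ follow?}

From now on the positive arguments take place in $\ZF$. They use groups which
measure what can be defined. Fix a parameter $w$, and let \emph{definable}
mean definable from $w$ and ordinals. The sets definable from a given $x$ are
well-ordered, uniformly in $x$, and the word \emph{first} refers to this
ordering. For a finite set $W$ with an enumeration $e$, let $\Gal(W)$ be the
group of permutations $\gamma$ of $W$ such that $e$ and $\gamma\circ e$
belong to the same definable sets. This does not depend on $e$.
\begin{itemize}
\item[(G1)] $\Gal(W)$ preserves all definable relations between finite
objects over $W$. An element which preserves $W'\subs W$ restricts to an
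element of $\Gal(W')$.
\item[(G2)] If $x,y$ are finite objects over $W$ and the stabiliser of $x$ in
$\Gal(W)$ fixes $y$, then $y$ is definable from $W$ and $x$.
\end{itemize}
Indeed, every finite object is definable from $e$, which gives (G1). Since
there are only finitely many enumerations, one definable set separates the
orbit of $e$ from all the others, which gives (G2).

Suppose that we assume finitely many principles of the forms $\RC m$ and
$\RCf n$. Call a group of permutations of a finite set $U$ \emph{forbidden}
if it has no fixed point and $\RC{|U|}$ is assumed, or if it has no invariant
$n$-element subset, where $n<|U|$ and $\RCf n$ is assumed. Every infinite set
has an infinite subset $Y$ carrying selection functions for all the assumed
principles. By (G1) we have the following.
\begin{itemize}
\item[(G3)] If $w$ includes $Y$ and these functions, then no subgroup of
$\Gal(W)$ induces a forbidden group on a subset of $Y$ consisting of finite
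objects over $W$.
\item[(G4)] If $w$ includes a choice function for the $m$-element sets of
finite objects over a superset of $W$, then no subgroup $H$ of $\Gal(W)$ acts
without fixed points on an $m$-element set.
\end{itemize}
For (G4), note that $H/K$ is isomorphic to the orbit of
$\{\gamma\circ e:\gamma\in K\}$. So every finite $H$-set is isomorphic to a
set of finite objects over $W$.

\begin{thm}\label{thm:RC}
$\ZF(Z,R)$ proves $\RC n$ if and only if every subgroup of $S_n$ which is
admissible for $(Z,R)$ has a fixed point.
\end{thm}

\begin{proof}
Both sides depend only on finite subsets of $Z$ and $R$, so we may assume
that these sets are finite. Necessity follows from
Propositions\;\ref{prp:col} and\;\ref{prp:transfer}. Conversely, given an
infinite set, take $Y$ and $w$ as in (G3), and add to $w$ the choice
functions of (G4) over $Y$ for all $m\in Z$. For each $U\in[Y]^n$ the group
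$\Gal(U)$ is admissible, so it has a fixed point. By (G2) some element of $U$
is definable from $U$, and we choose the first.
\end{proof}

The arithmetical condition used in~\cite{HPSh} corresponds to $Z=\emptyset$,
$R=\{m\}$ and cyclic subgroups of $S_n$.

\section{For which $Z$ and $R$ does $\Cm n$ follow?}

\begin{thm}\label{thm:main}
Let $Z$ and $R$ be arbitrary sets of integers $\ge2$, and let $n\ge2$. Then
$\ZF(Z,R)$ proves $\Cm n$ if and only if, for every finite set $P$ of primes
with $n\in\gen P$, at least one of the following holds:
\begin{itemize}
\item[(i)] $Z$ meets $\gen P$;
\item[(ii)] $R$ meets $\Theta(P)$, and $R$ contains a multiple of some
$p\in P$.
\end{itemize}
\end{thm}

The proof occupies this section. It begins with two results on finite groups.
We use the Feit--Thompson theorem that groups of odd order are
solvable~\cite{FT}, and standard facts from~\cite{gorenstein}.

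\subsection*{Two results on finite groups}

\begin{prp}\label{prp:square}
If $G\le S_n$ has no fixed point, then there is a set $P$ of primes such that
$n\in\gen P$ and $G\times G$ has an element of order $\prod P$.
\end{prp}

\begin{proof}
If $G$ is a $p$-group, take $P=\{p\}$. Otherwise let $p<r$ be the two least
primes dividing $|G|$. If $n\in\gen{\{p,r\}}$, take $P=\{p,r\}$. So assume
that $n\notin\gen{\{p,r\}}$. Then $n<pr$, and $p\ne2$ because $r\le n$. Hence
$G$ is solvable.

Each orbit $O$ has a non-trivial primitive quotient. On it $G$ induces a group
$V\rtimes H$, where $V$ is elementary abelian of order $\ell^k$ dividing
$|O|$, and $H$ acts faithfully and irreducibly on $V$. We claim that the
prime $\ell$ divides $|G/G''|$. This is clear if $H$ is abelian. If not, then
$k\ge2$, so $\ell^k<pr$ gives $\ell=p$ and $r>p^{k-1}$. The part of $|H|$
prime to $p$ divides $\prod_{i\le k}(p^i-1)$ and has only prime factors
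$\ge r$. So it divides $p^k-1<r^2$, and is $1$ or a prime. As $H$ has no
non-trivial normal $p$-subgroup, its Fitting subgroup has prime order. This
subgroup contains its centraliser, so $H$ is metabelian. Since $H$ is not
abelian, $p$ divides $|H|$, which proves the claim.

Let $P$ be the set of the primes $\ell$ obtained from the orbits. Then
$n\in\gen P$, and the abelian group $(G/G')\times(G'/G'')$ has an element of
order $\prod P$. Hence so does $G\times G$.
\end{proof}

For two primes, the next result is closely related to a theorem of
Higman~\cite{higman}.

\begin{prp}\label{prp:tower}
For each finite set $P$ of primes, with product $q$, there is an $r$ with the
following property. If a finite group $\Delta$ has normal subgroups
$N_0\ge\dots\ge N_r$ such that $q$ divides each $|N_i/N_{i+1}|$, then
$\Delta$ has an element of order $q$.
\end{prp}

\begin{proof}
We use induction on $k=|P|$, the case $k\le1$ being clear. Fix $p\in P$, and
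let $r'$ work for $P\setminus\{p\}$. Let $p_0,p_1,\dots$ run periodically
through $P$. Put $\Delta_r=\Delta$. Going downwards, let $S_i$ be a Sylow
$p_i$-subgroup of $\Delta_{i+1}\cap N_i$, and let $\Delta_i$ be its
normaliser in $\Delta_{i+1}$. The Frattini argument gives
$\Delta_iN_i=\Delta$ for all $i$. Hence $S_i\not\le N_{i+1}$. Moreover, $S_j$
normalises $S_i$ for $j<i$.

Choose $j$ with $p_j=p$ such that $j$ and $r-j$ are large in terms of $P$ and
$r'$. Let $V\neq1$ be the group of central elements of $S_j$ of order at most
$p$.

Suppose that $|V|<p^k$. The centraliser $C$ of $V$ in $\Delta_j$ has index at
most $|\mathrm{GL}_k(p)|$, so $CN_j$ has at most this index in $\Delta$.
Therefore all but boundedly many factors of the series $(CN_j\cap N_i)_{i\le
j}$ have order divisible by $q$. By induction $CN_j/N_j$, and hence $C$, has
an element of order $q/p$. Multiply it by a non-trivial element of $V$.

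Suppose that $V$ has a subgroup $E$ of order $p^k$. Let $i>j$ with
$p_i\ne p$. On a minimal $E$-invariant subgroup of the centre of
$S_i/(S_i\cap N_{i+1})$, the group $E$ acts through a cyclic quotient. So the
kernel $E_i$ has index at most $p$ in $E$. By coprime action,
$C_{S_i}(E_i)\not\le N_{i+1}$. The $k-1$ groups $E_i$ belonging to one period
have a common element $x\ne1$, and if $r-j$ is large, the same $x$ serves for
$r'$ periods. Then $C_\Delta(x)$ has a normal series with $r'$ factors of
order divisible by $q/p$. By induction it has an element of order $q/p$,
which we multiply by $x$.
\end{proof}

\subsection*{The groups of an irreducible family}

Let $\F$ be an irreducible $G$-family, where $G\neq1$. The parameter $w$
always includes $\F$ and the action. For finite $J\subs\F$ we write $\Gal(J)$
for $\Gal(\bigcup J)$, and for $M\subs J$ we write $\Gal(J/M)$ for the
pointwise stabiliser of $\bigcup M$ in $\Gal(J)$. The permutations of
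$T\in\F$ which commute with $G$ form a group $\Aut(T)\cong G$ acting
regularly on $T$. An element of $\Gal(J)$ which stabilises $T$ acts on it as
an element of $\Aut(T)$. If this element is non-trivial, we say that it
\emph{turns} $T$.

Irreducibility has three immediate consequences.
\begin{itemize}
\item[(I1)] For each $x$, only finitely many $T\in\F$ have a non-empty proper
subset definable from $x$ and $T$. (Otherwise take the union of the first such
subsets.)
\item[(I2)] An infinite subset of $\bigcup\F$ includes infinitely many
members. So, passing to an infinite subfamily, we can assume (G3) with
$Y=\bigcup\F$.
\item[(I3)] No subgroup of $\Aut(T)$ induces a forbidden group on a subset of
$T$. (By (I1) and (G2), $\Gal(\{T\})=\Aut(T)$ for almost all $T$; now use
(I2).)
\end{itemize}

Call $\F$ \emph{thin} if it is the union of an increasing sequence
$(J_k)_{k\in\omega}$ of finite sets, and \emph{thick} if it has no infinite
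thin subfamily. Passing to a subfamily, we may always assume one or the
other.

\begin{prp}\label{prp:thin}
Let $\F$ be thin, and let $w$ include $(J_k)_{k\in\omega}$. For each $r$ and
all large $k$, the group $\Gal(J_k)$ has normal subgroups
$N_0\ge\dots\ge N_r$ such that $|G|$ divides each $|N_i/N_{i+1}|$.
Furthermore, for all sufficiently large multiples $d$ of $|G|$, in any
prescribed infinite set of parameters the hypotheses are restricted as
follows: there are arbitrarily large groups of order divisible by $|G|$ whose
regular action induces no forbidden group on any subset.
\end{prp}

\begin{proof}
Apply (I1) to an enumeration of $\bigcup J_j$. By (G2), almost every $T$ lies
within a single orbit of $\Gal(J_k/J_j)$, for every $k\geq j$ with
$T\in J_k$. So we find $k_0<\dots<k_r$ and
$T_i\in J_{k_{i+1}}$ such that, for all $k\ge k_r$, the set $T_i$ lies within
an orbit of $N_i=\Gal(J_k/J_{k_i})$. This orbit is a union of members of
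$J_{k_{i+1}}$, and $N_{i+1}$ fixes it pointwise. So $|G|$ divides
$|N_i/N_{i+1}|$. The $N_i$ are normal because the $J_{k_i}$ are definable.

For the last claim, namely that such arbitrarily large groups exist, take $Y$
as in (G3) inside the set of all enumerations of the sets $\bigcup J_k$. For
infinitely many $k$ it contains an enumeration of $\bigcup J_k$, and hence a
regular orbit of $\Gal(J_k)$. Apply the first claim to the enlarged parameter.
\end{proof}

Now let $\F$ be thick. For finite $S\subs\F$, let $\cl(S)$ be the union of
all finite subfamilies of $\F$ definable from $S$. This is a well-ordered
union of finite sets, so by thickness it is finite. Taking finite unions, we
see that $\cl$ is a closure operator, and that it does not change if
enumerations of $\bigcup S$ are allowed as parameters. A finite $J$ is
\emph{closed} if $\cl(J)=J$. A maximal closed proper subset of a closed set
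$J$ is a \emph{lower cover} of $J$.

\begin{prp}\label{prp:thick}
Let $\F$ be thick, and let $M$ be closed.
\begin{itemize}
\item[(a)] If $T\notin M$ and $J=\cl(M\cup\{T\})$, then the stabiliser of $T$
in $\Gal(J/M)$ induces all of $\Aut(T)$. This applies to every
$T\in J\setminus M$ if $M$ is a lower cover of $J$.
\item[(b)] There are $T_1,T_2$ with $T_1\notin\cl(M\cup\{T_2\})$ and
$T_2\notin\cl(M\cup\{T_1\})$. For them, $\Gal(\{T_1,T_2\})$ includes
$\Aut(T_1)\times\Aut(T_2)$.
\end{itemize}
\end{prp}

\begin{proof}
(a) Otherwise, by (G2), a non-empty proper subset of $T$ is definable from $T$
and an enumeration of $\bigcup M$. By (I1) the members with this property
form a finite family. It is definable from the enumeration, so
$T\in\cl(M)=M$, a contradiction.

(b) If there is no such pair, the finite sets $\cl(M\cup\{T\})$ form a chain
covering $\F$, and $\F$ is thin. The second claim follows from (a), applied
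over $\cl(M\cup\{T_1\})$ and over $\cl(M\cup\{T_2\})$.
\end{proof}

This is all we need for total choice.

\begin{prp}\label{prp:total}
Suppose that there is an irreducible $G$-family and that $G\times G$ has an
element of order $q=\prod P>1$. Then $\C m$ fails for every $m\in\gen P$.
\end{prp}

\begin{proof}
Assume $\C m$, and let $w$ be as in (G4) over $\bigcup\F$. Some $\Gal(J)$ has
an element of order $q$. For thin $\F$ this follows from
Propositions\;\ref{prp:thin} and\;\ref{prp:tower}, and for thick $\F$ from
Proposition\;\ref{prp:thick}(b). But a cyclic group of order $q$ acts on $m$
points without fixed points, contrary to (G4).
\end{proof}

\subsection*{Enlarging an irreducible family}

By (I3), Ramsey choice can bound the order of the group of an irreducible
family. We shall contradict such a bound by constructing larger families.

Let $\mathcal L$ be a family of finite sets which is directed under inclusion
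and stable under intersection. Call $\mathcal L$ \emph{narrow} if for each
$J\in\mathcal L$, any two distinct lower covers of $J$ in $\mathcal L$ have
the same intersection.

\begin{prp}\label{prp:lift}
Let $\F$ be an irreducible $G$-family, let $g\in G$ have prime order $\ell$,
and let $\mathcal L$ be narrow. Suppose that we are given, for each $T\in\F$,
a non-empty upward closed $\cS_T\subs\mathcal L$, and for each $J\in\cS_T$
and each $\gen g$-orbit $C\subs T$ a point $c_J\in C$. Then for every
$k\geq1$ there is an irreducible $E$-family such that $|G|$ and $\ell^k$
divide $|E|$.
\end{prp}

\begin{proof}
We first define a tree on $\cS=\cS_T$. Let $J\in\cS$ have lower covers
$M_1,\dots,M_t$ in $\mathcal L$, where $t\ge1$, and let $N$ be their
intersection. If $N\in\cS$, join $J$ to $N$. Otherwise join $J$ to each $M_i$
which belongs to $\cS$.

We show by induction on $|J|$ that $\cS(J)=\{J'\in\cS:J'\subs J\}$ spans a
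tree. The set $\cS(J)\setminus\{J\}$ is the union of the sets $\cS(M_i)$. Any
two of them meet in $\cS(N)$, and each edge within the union lies within one
of them. If $N\in\cS$, we have trees glued along a common subtree, and $J$ is
attached by one edge. Otherwise the non-empty $\cS(M_i)$ are disjoint trees,
and $J$ is attached to each by one edge. As $\cS$ is directed, the whole
graph is a tree.

Fix $C\subs T$. For an edge $J'\subsetneq J$, define $v(J',J)\in
\{0,\dots,\ell-1\}$ by $c_J=c_{J'}\,g^{v(J',J)}$. Let $\widetilde C$ be the
set of all $h:\cS\to\ZZ/\ell^k$ such that
$$h(J')=h(J)+v(J',J)\quad\text{for every edge $J'\subsetneq J$.}$$
Since the graph is a tree, $\ZZ/\ell^k$ acts regularly on $\widetilde C$ by
adding constants. The point $c_J\,g^{h(J)}$ does not depend on $J$, so we
obtain an equivariant map $\widetilde C\to C$.

Let $A_T$ be the disjoint union of $T$ and of the sets $\widetilde C$ for
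$C\subs T$, equipped with the actions and these maps. Apply
Fact\;\ref{fct:irr} to the sets $A_T$. It gives an irreducible $E$-family,
where $E$ is a group of automorphisms of a copy of some $A_T$. The group $E$
is transitive on $T$, because otherwise one of its orbits would split
infinitely many members of $\F$. So $|G|$ divides $|E|$, and some element of
$E$ acts on an orbit $C$ as $g$ does. This element acts on $\widetilde C$ by
adding a unit, so its order is divisible by $\ell^k$.
\end{proof}

\begin{prp}\label{prp:ramsey}
Let $p,p_1,p_2,p_3$ be primes dividing $|G|$, where $p_1$ is odd or $p_1=p$.
Let $m>0$ be a multiple of $p$, and let $a_i$ be a multiple of $p_i$ with
$0\le a_i\le|G|$. Suppose that the following groups are forbidden:
\begin{itemize}
\item[(a)] every $p$-group acting on $m$ points without fixed points;
\item[(b)] the group $\ZZ/p_1\times\ZZ/p_2\times\ZZ/p_3$ acting on
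$a_1+a_2+a_3$ points, where the $i$-th factor acts freely on the $i$-th part
and trivially on the others.
\end{itemize}
Then there is no irreducible $G$-family.
\end{prp}

\begin{proof}
By (a), the regular action of any group whose order is at least $m$ and
divisible by $p$ induces a forbidden group on a subset. In view of
Proposition\;\ref{prp:thin}, we may therefore assume that we have a thick
irreducible $G$-family $\F$, with $w$ as in (I2). In view of (I3), it is
enough to reach the hypotheses of Proposition\;\ref{prp:lift} on an infinite
subfamily.

\medskip\noindent\emph{Step 1: The sizes $|J\setminus M|$, for $M$ a lower
cover of $J$, are bounded.}
Let $x\in\Gal(J)$ be a $p$-element. For each $j\ge1$, its cycles of length
$p^j$ cover fewer than $m$ points, since otherwise $x^{p^{j-1}}$ would violate
(a). So $x$ moves fewer than $m^2$ points.

By Proposition\;\ref{prp:thick}(a), each $T\in J\setminus M$ is turned by a
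$p$-element $x_T$. Draw an arrow from $T$ to $T'\neq T$ if $x_T$ moves a point
of $T'$. All out-degrees are less than $m^2$. So if $J\setminus M$ is large
enough, it contains $m/p$ members with no arrows between them. In each of
them take a $p$-cycle of a suitable power of $x_T$. The union of these cycles
violates (a).

\medskip\noindent\emph{Step 2: A convex geometry.}
Choose a closed $J_0$ with a lower cover $M_0$ so that $|J_0\setminus M_0|$ is
maximal and, subject to this, $|\Gal(J_0/M_0)|$ is minimal. Let $\cB$ be the
set of all $J\setminus M_0$, where $M_0$ is a lower cover of $J$ and the pair
$(M_0,J)$ has the same two values. We call the elements of $\cB$
\emph{classes}. They are pairwise disjoint, and a closed set including $M_0$
either includes a given class or is disjoint from it. The set $\cB$ is
infinite, since otherwise $\bigcup\cB\subs\cl(M_0)=M_0$.

For finite $I\subs\cB$ put $[I]=\cl(M_0\cup\bigcup I)$ and
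$\Delta(I)=\Gal(M_0\cup\bigcup I/M_0)$. Call $I$ \emph{full} if it contains
every class included in $[I]$. The full sets are directed and stable under
intersection, and singletons are full. Call $B\in I$ \emph{extreme} if
$I\setminus\{B\}$ is full.

Let $I'\subsetneq I$ be full, and take a lower cover $M\supseteq[I']$ of
$[I]$. Some $B\in I$ is disjoint from $M$, and maximality gives
$[I]\setminus M=B$. So $B$ is an extreme class of $I$ outside $I'$. Taking
$I'=I\setminus\{B\}$, we see that every extreme class arises in this way.
Restriction embeds $\Gal([I]/M)$ in $\Delta(\{B\})$, and by minimality this
embedding is onto. Consequently:
\begin{itemize}
\item[$(*)$] If $B$ is extreme in $I$, then each element of $\Delta(\{B\})$,
extended by the identity, belongs to $\Delta(I)$.
\end{itemize}
For $T\in B$, the stabiliser of $T$ in $\Delta(\{B\})$ induces $\Aut(T)$. So
three extreme classes would give an action of
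$\Aut(T_1)\times\Aut(T_2)\times\Aut(T_3)$, contrary to (b). Hence a full set
with at least two elements has exactly two extreme classes, and its lower
covers are obtained by removing one of them. In particular, the full sets form
a narrow family.

\medskip\noindent\emph{Step 3: Members of deep classes are not turned.}
For full $I$, let $I^{(0)}=I$, and obtain $I^{(i+1)}$ from $I^{(i)}$ by
removing the extreme classes. These sets are full and increase with $I$. Put
$d=m^2$ and $\ell=p_1$. We claim that if $T\in B\in I^{(d)}$, then no
$\ell$-element $x\in\Delta(I)$ turns $T$.

Suppose that $x$ does. It preserves each $I^{(i)}$, and for $i<d$ it permutes
the two extreme classes of $I^{(i)}$. For some $i<d$ it stabilises both. This
is clear if $\ell$ is odd, and if $\ell=p$ it holds because $x$ moves fewer
than $d$ points. Restrict $x$ to $\Delta(I^{(i)})$. By $(*)$ we can alter it
on the two extreme classes $B_2,B_3$ so that it is the identity there. Pick
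$T_2\in B_2$ and $T_3\in B_3$. A power of $x$ acts on $T$ with order $p_1$,
and $(*)$ provides elements acting on $T_2$ and on $T_3$ alone, with orders
$p_2$ and $p_3$. This contradicts (b).

\medskip\noindent\emph{Step 4: Conclusion.}
For $T\in B\in\cB$, let $\cS_T$ be the set of full $I$ with $B\in I^{(d)}$.
It is upward closed. Since $|I\setminus I^{(d)}|\le2d$ for all full $I$, it is
non-empty for all but at most $2d$ classes $B$. Fix $g\in G$ of order $\ell$,
and let $C\subs T$ be a $\gen g$-orbit and $I\in\cS_T$. The stabiliser of $C$
in $\Delta(I)$ acts on $C$ by powers of $g$, and hence trivially by Step~3. By
(G2), the points of $C$ are definable from $I$, $C$ and a fixed enumeration of
$\bigcup M_0$. Let $c_I$ be the first of them. Now
Proposition\;\ref{prp:lift} applies.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem\;\ref{thm:main}]
Primes greater than $n$ can be dropped from $P$, so both sides depend only on
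finite subsets of $Z$ and $R$. Assume that these sets are finite.

Suppose that (i) and (ii) fail for some $P$ with $n\in\gen P$. If $R$ contains
no multiple of a prime in $P$, use the odometer model. If $R$ is disjoint from
$\Theta(P)$, use the ladder model with $s=\prod P$. By
Propositions\;\ref{prp:odo}, \ref{prp:ladder} and\;\ref{prp:transfer}, we
obtain a model of $\ZF(Z,R)$ in which $\Cm n$ fails.

Conversely, work in $\ZF(Z,R)$ and suppose that $\Cm n$ fails.
Fact\;\ref{fct:irr} gives an irreducible $G$-family, where $G\le S_n$ has no
fixed point. Take $P$ as in Proposition\;\ref{prp:square}. Then $n\in\gen P$,
and $\prod P$ divides $|G|$. By Proposition\;\ref{prp:total}, (i) fails for
$P$. Suppose that (ii) holds, witnessed by $a_1+a_2+a_3\in R$ with
$p_i\mid a_i$, and by $m\in R$ with $p\mid m$. If some $p_i$ is odd, we may
assume that $p_1$ is. Otherwise we may take $p=2$ and $m=a_1+a_2+a_3$. In both
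cases Proposition\;\ref{prp:ramsey} gives a contradiction. So (ii) fails for
$P$ as well.
\end{proof}

\begin{cor}
The principles $\C m$, $m\in Z$, imply $\Cm n$ in $\ZF$ if and only if
Mostowski's condition {\rm(M)} holds.
\end{cor}

For example, $\C3$, $\C5$ and $\C{13}$ together imply $\Cm{15}$. By Gauntt's
theorem they do not imply $\C{15}$, as the action of $\mathrm{AGL}(1,8)$ on
$8+7$ points shows.

\begin{cor}
The conjunction of $\RC5$ and $\RC m$ implies $\Cm5$ in $\ZF$ if and only if
$\gcd(m,6)>1$. The principles $\RC m$ with $m>18$, taken all together, imply
no $\Cm n$.
\end{cor}

\begin{proof}
For $n=5$ it suffices to consider $P=\{5\}$ and $P=\{2,3\}$, and $5$ lies in
$\Theta(P)$ in both cases. For the second claim, note that every $n\ge2$ lies
in $\gen{\{2,3\}}$ and that $\max\Theta(\{2,3\})=18$.
\end{proof}

\section{For which $n$ does $\RCf n$ imply $\Cf n$\,?}

\begin{thm}\label{thm:fin}
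For $n\ge1$, the implication $\RCf n\Rightarrow\Cf n$ is provable in $\ZF$ if
and only if $n\in\{1,2,3,4,5,6,8,12\}$.
\end{thm}

Assume $\RCf n$. A transitive group on more than $n$ points is then forbidden.
So by (I3) and Proposition\;\ref{prp:thin}, every irreducible $G$-family with
$G\neq1$ is thick and has $|G|\le n$. One case needs its own argument.

\begin{prp}\label{prp:twelve}
$\RCf{12}$ implies that there is no irreducible $G$-family with $|G|=6$.
\end{prp}

\begin{proof}
Let $\F$ be such a family, with $w$ as in (I2). Let $J$ be closed. Every orbit
of $\Gal(J)$ has at most $12$ points. If $T\in J$ lies outside some lower
cover of $J$, then $T$ lies within an orbit, so $T$ has at most two images
under $\Gal(J)$. Hence every $3$-element of $\Gal(J)$ stabilises such a $T$.

\medskip\noindent\textbf{Claim.} If $T$ lies in two distinct lower covers
$M,M'$ of $J$, then no $3$-element of $\Gal(J)$ turns $T$.

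\medskip
Suppose that the $3$-element $x$ turns $T$. Pick $T'\in M\setminus M'$ and
$T''\in J\setminus M$. By Proposition\;\ref{prp:thick}(a), some $3$-element
$y\in\Gal(J/M')$ turns $T'$, and some $z\in\Gal(J/M)$ acts on $T''$ as an
involution. Both $x$ and $y$ stabilise $T'$ and $T''$. Multiplying them by
elements of $\Gal(J/M)$, we may assume that they are the identity on $T''$.
Let $U$ be the union of $T$, one orbit of the unique subgroup of order $3$ of
$\Aut(T')$, and two orbits of $z$ in $T''$. Then $|U|=13$, and $\gen{x,y,z}$
acts on $U$ without fixed points. So it has no invariant $12$-element subset.
This proves the claim.

A member outside a lower cover is turned by a $3$-element. So by the claim, a
member lying in two lower covers of $J$ lies in all of them. Thus the closed
sets form a narrow family.

Let $\cS_T$ consist of the closed sets $J$ which include a closed set $J_0$
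with two distinct lower covers containing $T$. It is upward closed. It is
non-empty by Proposition\;\ref{prp:thick}(b): for $M=\cl(\{T\})$ take
$J_0=\cl(M\cup\{T_1,T_2\})$.

We show by induction on $|J|$ that for $J\in\cS_T$ no $3$-element of $\Gal(J)$
turns $T$. First, $T$ lies in every lower cover $M$ of $J$. For otherwise some
$3$-element of $\Gal(J/M)$ turns $T$. It stabilises every member of $J$, so it
restricts to $J_0$, contrary to the claim. If $J$ has two lower covers, the
claim now applies to $J$. If it has only one, that lower cover is invariant
and belongs to $\cS_T$, and we use the induction hypothesis.

As in Step~4 above, we obtain points $c_J$ for $\ell=3$. Then
Proposition\;\ref{prp:lift} gives an irreducible $E$-family with $|E|>12$,
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem\;\ref{thm:fin}]
The listed numbers are exactly those $n$ which are divisible by every positive
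integer $s\le n/3$. Indeed, for $k=\lfloor n/3\rfloor\ge5$ we have
$k(k-1)>3k+2\ge n$, and the cases $n<15$ are immediate. If $n$ is not listed,
choose $s\le n/3$ with $s\nmid n$. In the ladder model for $s$, $\RCf n$ holds
and $\Cf n$ fails.

Now let $n$ be listed, assume $\RCf n$, and let $\mathcal A$ be a
counterexample to $\Cf n$ with pairwise disjoint members. Suppose that on an
infinite subfamily we have selected subsets $D_A\subs A$ of a common size
$d\le n$, beginning with $d=0$. Then $d<n$. Apply $\RCf n$ to the union of the
sets $A\setminus D_A$. The resulting infinite set meets only finitely many
members in $n$ or more points, since $\mathcal A$ is a counterexample. So on
an infinite subfamily we can enlarge the $D_A$ by a common positive number of
points. After finitely many steps $d>n$. Fact\;\ref{fct:irr} then gives an
irreducible $G$-family $\F$, where $G\le S_d$ has no invariant $n$-element
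subset. In particular $G\ne1$, so $\F$ is thick and $|G|\le n$.

Suppose that a prime $p$ divides $|G|$ but not $n$. Then $3p>n$, so every
$p$-group acting on $3p$ points without fixed points is forbidden. This
contradicts Proposition\;\ref{prp:ramsey}, with $m=3p$ and $p_i=a_i=p$. Next
suppose that $|G|$ is a prime power dividing $n$. List the orbits of $G$ by
decreasing size. Each size divides $n$ and all earlier sizes, so some initial
union of orbits has exactly $n$ points, a contradiction.

The pair $(n,|G|)=(12,6)$ is excluded by Proposition\;\ref{prp:twelve}. In each
remaining case, Proposition\;\ref{prp:thick}(b) lets $G\times G$ act on two
members of $\F$. Suitable subgroups of the two factors have the following
orbits on a subset of their union:
$$\begin{array}{c|ccccc}
(n,|G|)&(6,4)&(6,6)&(12,8)&(12,9)&(12,12)\\ \hline
\text{orbit sizes}&4,4&2,2,3&8,8&9,9&4,4,3,3
\end{array}$$
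In each column the sizes add up to more than $n$, and no subsum equals $n$. So
these groups are forbidden, contrary to (G3).
\end{proof}

\end{document}
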